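\documentclass[11pt]{article}
\usepackage{times,fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\newcommand\tO{\widetilde O}
\newcommand\tTheta{\widetilde\Theta}
\newcommand\eps{\varepsilon}
\newcommand\vol{\mathrm{vol}}
\newcommand\cD{\mathcal D}

\title{Quantum Edge Connectivity and Sparsification of Simple Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, the quantum query complexity of edge connectivity in the adjacency array model. For a simple graph with $n$ vertices, $m$ edges and edge connectivity $\lambda$, we find a minimum cut with $\tO(n+\sqrt{m\lambda})$ queries, and we prove a matching lower bound. In terms of $n$ and $m$ alone, the complexity is $\tTheta(n+m/\sqrt n)$.

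The problem was left open by Apers and Lee at CCC'21, with bounds $\Omega(n)$ and $\tO(\sqrt{mn})$. A classical algorithm needs $\Omega(m)$ queries.

The algorithm rests on a result of independent interest: a $(1\pm\eps)$ spectral sparsifier of a simple graph can be built in quantum time $\tO(n/\eps^2)$, however dense the graph is. The previous bound was $\tO(\sqrt{mn}/\eps)$, due to Apers and de Wolf at FOCS'20, and for weighted graphs that bound is optimal.

Simple graphs are easier for the reason found by Kawarabayashi and Thorup: with minimum degree $\delta$, low-conductance cuts can split the graph into only about $n/\delta$ clusters. We turn this into a statement about effective resistances. The factor $\delta$ that it saves cancels the cost of searching arrays of length $\delta$.
\end{abstract}

\section{Introduction}
A graph is \emph{simple} if it is undirected and unweighted and has no loops or parallel edges. Its \emph{edge connectivity} $\lambda$ is the least number of edges crossing a partition of the vertices into two non-empty parts. A partition attaining $\lambda$ is a \emph{min-cut}. We study how many queries a quantum algorithm needs to find one in the \emph{adjacency array model}. Here the algorithm may ask, in superposition, for the degree $d(v)$ of a vertex $v$ and for the $i$th neighbor of $v$. The order within each array is arbitrary.

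We give upper and lower bounds that agree, up to logarithmic factors, for all densities and all connectivities. On the way we show that simple graphs can be sparsified faster than is possible for weighted graphs.

\subsection{Previous work}
Throughout, the graph has $n$ vertices, $m$ edges and minimum degree $\delta$. Note that $\lambda\le\delta\le 2m/n$.

Classically, Karger \cite{Kar00} found a min-cut in $\tO(m)$ randomized time. Kawarabayashi and Thorup \cite{KT19} achieved this bound deterministically for simple graphs. They showed that such a graph can be contracted to $\tO(n/\delta)$ vertices and $\tO(n)$ edges while keeping every min-cut with more than one vertex on each side. In the adjacency array model, $\Omega(m)$ classical queries are necessary \cite{ER18,BGMP21}.

The quantum study goes back to D\"urr, Heiligman, H{\o}yer and Mhalla \cite{DHHM06}. They proved that connectivity takes $\Theta(n)$ array queries, whereas a minimum spanning tree takes $\Theta(\sqrt{mn})$. Their connectivity algorithm already uses simplicity, balancing the length of the arrays against the number of components.

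In 2020, Apers and de Wolf \cite{AdW22} constructed spectral sparsifiers in quantum time $\tO(\sqrt{mn}/\eps)$, and proved this optimal for weighted graphs. In 2021, Apers and Lee \cite{AL21} combined their sparsifier with the contraction of \cite{KT19}, in the form given in \cite{RSW18}. They obtained a min-cut with $\tO(\sqrt{mn\tau})$ array queries when the weights lie in $[1,\tau]$. Apers, Gawrychowski and Lee \cite{AGL22} reached $\tO(\sqrt{mn})$ time for simple graphs.

Apers and Lee settled the adjacency matrix model, but left the array model open. Their lower bounds for dense graphs are $\Omega(\tau n)$, and $\Omega(n^{3/2})$ if $\tau>1$. For simple graphs this leaves the gap between $\Omega(n)$ and $\tO(\sqrt{mn})$. A recent report of Senge \cite[\S10.33.29]{Sen26} gives an upper bound of $O(n(\lambda+1)^{3/2}\log n)$, and still lists $\Omega(n)$ as the lower bound.

\subsection{Main results}
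\begin{theorem}\label{thm:upper}
There is a quantum algorithm that, with high probability, finds a min-cut of a simple graph, and its edges, using $\tO(n+\sqrt{m\lambda})$ adjacency array queries. It need not know $\lambda$.
\end{theorem}

\begin{theorem}\label{thm:lower}
Let $n\le m\le\binom n2$ and $1\le k\le 2m/n$. Computing $\lambda$ with bounded error, for simple graphs with $n$ vertices, at most $m$ edges and $\lambda\le k$, requires $\Omega(n+\sqrt{mk})$ quantum adjacency array queries.
\end{theorem}

Taking $k=2m/n$, we find that the complexity is $\tTheta(n+m/\sqrt n)$. Thus $\tO(n)$ queries suffice for all graphs with up to $n^{3/2}$ edges, where the earlier bound could be as large as $n^{5/4}$. For the densest graphs, $\tTheta(n^{3/2})$ is the answer. The lower bound is a short adaptation of a classical construction, and most of the work lies in the upper bound.

\subsection{Technical result}
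A weighted graph $H$ is an \emph{$\eps$-sparsifier} of $G$ if their Laplacians satisfy $(1-\eps)L_G\preceq L_H\preceq(1+\eps)L_G$. In particular, every cut has the same weight in both, up to a factor $1\pm\eps$.

\begin{theorem}\label{thm:sparse}
Given the adjacency arrays of a simple graph and $\eps\in(0,1/2]$, we can, with high probability, construct an $\eps$-sparsifier with $O(n\eps^{-2}\log n)$ edges in quantum time $\tO(n/\eps^2)$.
\end{theorem}

The time is near-linear in the size of the output, and sparsifiers of nearly this size are needed in general \cite{ACK16}. It improves on $\tO(\sqrt{mn}/\eps)$ whenever $m$ is well above $n/\eps^2$, that is, whenever there is something to sparsify. By the lower bound of \cite{AdW22}, the theorem cannot be extended to arbitrary weights. As in \cite{AdW22}, we can run classical algorithms on the sparsifier.

\begin{corollary}
For a simple graph with Laplacian $L$, in quantum time $\tO(n/\eps^2)$, we can find a $(1+\eps)$-approximate min-cut. In the same time, given $b$ in the range of $L$, we can find $x$ with $\|x-L^+b\|_L\le\eps\|L^+b\|_L$.
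\end{corollary}
\begin{proof}
Apply the algorithms of \cite{Kar00} and \cite{ST14}, respectively, to an $(\eps/4)$-sparsifier.
\end{proof}

\paragraph{Further results}
Our methods also apply to weighted graphs without parallel edges, where a query returns a neighbor together with the weight of the edge.

\begin{theorem}\label{thm:weights}
Let $n\le m\le\binom n2$, and let the weights be integers in $[1,\tau]$ with $\tau\le n$. The quantum query complexity of finding the weight of a min-cut, in graphs with at most $m$ edges, is $\tO(\sqrt{mn}+m\sqrt{\tau/n})$ and $\Omega(m\sqrt{\tau/n})$.
\end{theorem}

These bounds meet when $m\tau\ge n^2$. For dense graphs they give $\tTheta(n^{3/2}\sqrt\tau)$, so there the algorithm of Apers and Lee is optimal.

\subsection{Simple graphs and small eigenvalues}
The starting point of \cite{KT19} is that, in a simple graph, a set with few outgoing edges is either tiny or has about $\delta$ vertices or more. So there is room for only about $n/\delta$ clusters separated by low-conductance cuts. We need a version of this principle that covers all cuts at once and tolerates uneven degrees. We get it by counting eigenvalues instead of clusters, using a standard trace argument.

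\begin{observation}\label{obs:rank}
Consider a simple graph with at most $n$ vertices, none isolated, in which every edge has an end of degree at least $d$. Let $A$ be its adjacency matrix and $D$ its diagonal matrix of degrees. Then $N=D^{-1/2}AD^{-1/2}$ has at most $8n/d$ eigenvalues above $1/2$.
\end{observation}
\begin{proof}
Since the graph is simple, the entries of $A$ are $0$ or $1$. Hence
\[
\mathrm{tr}\,N^2=2\sum_{uv\in E}\frac1{d(u)d(v)}
\le2\sum_v\ \sum_{u\sim v,\ d(u)\ge d}\frac1{d\cdot d(v)}\le\frac{2n}d .
\]
Each eigenvalue above $1/2$ contributes more than $1/4$ to the trace.
\end{proof}

\subsection{The overall algorithm}\label{sec:overall}
For this sketch, suppose that all degrees are $\delta$. A sparsifier is obtained by sampling edges in proportion to their effective resistances. Edges inside a cluster have resistance $O(1/\delta)$, and these can be sampled classically at a uniform rate. Observation~\ref{obs:rank} implies that the other edges have total resistance $O(n/\delta)$. So only $\tO(n/\delta)$ of them belong in the sample, and quantum search finds them in the $n\delta$ array entries at cost $\tO(\sqrt{n\delta\cdot n/\delta})=\tO(n)$.

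The sparsifier tells us which cuts are close to minimum, and it remains to find the best of these exactly. Listing the edges of one such cut costs $\tO(\sqrt{m\lambda})$. We must therefore compare all of them for about the price of examining one.

Two obstacles stand in the way. The first appears already when $n/\delta$ clusters are arranged in a row and $\lambda\approx\delta$. Reading all edges between clusters costs $\sqrt{mn}$, and so does a quantum search over the $n/\delta$ cuts if each is evaluated from scratch. Instead we list the edges of the middle cut. Once these are known, the cuts on its left depend only on the arrays on its left, and likewise on the right. We get two subproblems whose sizes add up to $m$, and a quantum search over them costs the square root of that sum.

The second obstacle is that near-minimum cuts need not be nested. On a cycle of clusters there are quadratically many. We will divide them among regions that overlap very little, and show that in each region they fit into a two-dimensional grid. Submodularity then lets us cut the grid into subproblems that again use disjoint arrays.

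\subsection{Notations}
The input is $G=(V,E)$, with Laplacian $L$. For $S\subseteq V$, we write $\partial S$ for the set of edges with exactly one end in $S$, and $c(S)=|\partial S|$. The weight of the same cut in another graph $H$ is $c_H(S)$. For an edge $e=uv$, put $b_e=\mathbf 1_u-\mathbf 1_v$. Its \emph{effective resistance} is $R_e=b_e^TL^+b_e$.

A \emph{position} is a pair $(v,i)$ with $1\le i\le d(v)$. The vertices of a set $U$ have $\vol(U)=\sum_{v\in U}d(v)$ positions. Our algorithms begin by reading and storing all $n$ degrees.

Time is measured as in \cite{AdW22}: we count queries, gates, classical operations, and accesses to a classically written memory that can be read in superposition. The notations $\tO$ and $\tTheta$ hide powers of $\log n$. High probability means $1-n^{-a}$ for any desired constant $a$. We write $Q(f)$ for the quantum query complexity of a function $f$ with error $1/3$.

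\subsection{Contents}
Section~\ref{sec:search} states the quantum tools. Section~\ref{sec:sparse} constructs the sparsifier. Section~\ref{sec:setup} organizes the near-minimum cuts, and Section~\ref{sec:exact} searches them, proving Theorem~\ref{thm:upper}. Section~\ref{sec:lower} gives the lower bounds and treats weights. Section~\ref{sec:proofs} contains the one proof postponed from Section~\ref{sec:search}.

\section{Searching with quantum queries}\label{sec:search}
We use two known facts. The first is repeated Grover search.

\begin{fact}[\cite{BBHT98,AdW22}]\label{fact:list}
Suppose that $t$ of $M\le n^{O(1)}$ items are marked, and that an item can be tested in $\tO(1)$ time. Then, without knowing $t$, we can list the marked items with high probability in time $\tO(\sqrt{M(t+1)})$.
\end{fact}

\begin{fact}[\cite{AdW22}]\label{fact:random}
A quantum algorithm that runs in time $T$, with oracle access to a uniformly random string of polynomial length, can be simulated without the oracle in time $\tO(T)$.
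\end{fact}

\subsection{Search trees}
Nesting Grover searches in the obvious way loses a constant factor per level, which is too much for a recursion of logarithmic depth. The adversary method avoids this loss, as in the quantum divide and conquer of Childs et al.~\cite{CKKSW22}. We package what we need as follows.

A \emph{search tree} is a finite rooted tree in which each node $z$ has a \emph{volume} $V_z\ge0$, a set $\cD_z$ of inputs, and a function $g_z$ on $\cD_z$. For each value $y$ of $g_z$, the node either \emph{accepts} or specifies a possibly empty list of children. Each child in this list has input set $g_z^{-1}(y)$, and the volumes in the list add up to at most $V_z$.

An input $x\in\cD_z$ is \emph{accepted at $z$} if $z$ accepts on the value $g_z(x)$, or if $x$ is accepted at some child listed for that value. In other words, a node computes something, and then poses subproblems that may take the result for granted.

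\begin{theorem}\label{thm:tree}
Suppose that a search tree has $h$ levels, that its root has volume $V_0$, and that $Q(g_z)\le\beta\sqrt{V_z}$ for every node $z$. Then acceptance at the root can be decided with $O(h\beta\sqrt{V_0})$ quantum queries.
\end{theorem}

We prove this in Section~\ref{sec:proofs}.

\section{Sparsifying a simple graph}\label{sec:sparse}
In this section we prove Theorem~\ref{thm:sparse}. We may assume $\eps\ge1/n$, as otherwise there is time to read the graph. We use the following classical results.

\begin{fact}[\cite{SS11,Tro12}]\label{fact:SS}
Let $F$ be a graph on at most $n+1$ vertices with weights $w_e$ and effective resistances $R^F_e$.
\begin{itemize}
\item[(a)] Keep each edge independently with a probability $p_e\ge\min\{1,C\eps^{-2}w_eR^F_e\log n\}$, where $C$ is a large enough constant, and give it weight $w_e/p_e$. With high probability the result is an $\eps$-sparsifier of $F$.
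\item[(b)] Suppose that $F$ is connected and that its weights are within a factor $n^{O(1)}$ of each other. In time $\tO(|E(F)|)$ we can build a data structure that returns the effective resistance between any two vertices within a factor $2$, in $\tO(1)$ time. The construction succeeds with high probability.
\end{itemize}
\end{fact}

\subsection{Resistances that degrees do not explain}
In a well-connected graph, the resistance between $u$ and $v$ is about $1/d(u)+1/d(v)$; see \cite{LRH14}. The next lemma bounds the total deviation from this rule in an arbitrary simple graph. Recall that the resistances of all edges can add up to $n-1$. The lemma saves a factor $d$, just as the contraction of \cite{KT19} saves a factor $\delta$ in the number of vertices.

\begin{lemma}\label{lem:resist}
Let $d\ge1$, and let $X$ be the set of edges $e$ with $R_e>8/d$ whose ends both have degree at least $d$. Then $\sum_{e\in X}R_e\le16n/d$.
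\end{lemma}
\begin{proof}
Let $G'$ consist of the edges with at least one end of degree at least $d$, together with their ends. Vertices of degree at least $d$ keep their degrees, so Observation~\ref{obs:rank} applies to $G'$. Deleting edges can only increase resistances, so $R_e\le R'_e$, where $R'_e$ is measured in $G'$.

Let $D$ and $N$ be the matrices of $G'$ from the observation. Let $\phi_i$ be orthonormal eigenvectors of $N$, with eigenvalues $\mu_i\le1$. The Laplacian of $G'$ is $D^{1/2}(I-N)D^{1/2}$. So, with $a_e=D^{-1/2}b_e$, every edge $e$ of $G'$ satisfies
\[
R'_e=\sum_{i:\,\mu_i<1}\frac{\langle a_e,\phi_i\rangle^2}{1-\mu_i}.
\]
Let $\rho_e$ be the sum of the terms with $1/2<\mu_i<1$. For each $i$ we have
\[
\sum_{e\in E(G')}\langle a_e,\phi_i\rangle^2=\phi_i^T(I-N)\phi_i=1-\mu_i .
\]
Hence $\sum_e\rho_e$ is the number of eigenvalues in $(1/2,1)$, which is at most $8n/d$.

Now let $e\in X$. The terms with $\mu_i\le1/2$ add up to at most $2\|a_e\|^2\le4/d$. Therefore $\rho_e\ge R_e-4/d>R_e/2$, and the lemma follows by summing over $X$.
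\end{proof}

\subsection{One round of sampling}
\begin{lemma}\label{lem:sample}
Suppose that a data structure returns, in $\tO(1)$ time from the ends of any edge $e$, a number $r(e)$ with $0\le r(e)\le24R_e$. Let $1\le\kappa\le n^{O(1)}$. Then in quantum time $\tO(\kappa n)$ we can sample the edges independently, with known probabilities $p_e\ge\min\{1,\kappa r(e)\}$ and $p_e\ge1/n$. The procedure succeeds and returns $O(\kappa n)$ edges with high probability.
\end{lemma}
\begin{proof}
Let each edge be \emph{owned} by its end of smaller degree, with ties broken by vertex number. For each power of two $d\le n$, let $W_d$ be the set of vertices with degree in $[d,2d)$. Both ends of an edge owned by a vertex of $W_d$ have degree at least $d$. Call such an edge \emph{ordinary} if $r(e)\le192/d$, and \emph{exceptional} otherwise. We treat each $d$ separately.

Ordinary edges get $p_e=\min\{1,192\kappa/d\}$. We select each position of $W_d$ independently with this probability, jumping from one selected position to the next by geometric random variables. We read the selected positions classically, and keep those that hold an ordinary edge at its owner. Over all $d$, we select $O(\kappa n)$ positions with high probability.

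Exceptional edges get $p_e=\min\{1,\kappa r(e)\}$. They have $R_e>8/d$, so by Lemma~\ref{lem:resist} their probabilities add up to $O(\kappa n/d)$. Assign an independent uniform number in $[0,1)$ to every position of $W_d$. Mark the position if it holds an exceptional edge $e$ at its owner and its number is below $p_e$. By a Chernoff bound, $O(\kappa n/d+\log n)$ positions are marked with high probability. There are at most $2dn$ positions, so Fact~\ref{fact:list} lists the marked ones in time
\[
\tO\left(\sqrt{dn(\kappa n/d+\log n)}\right)=\tO(n\sqrt\kappa).
\]
Over all $d$, this adds $O(\kappa n)$ edges to the sample.

Finally, we may round each $p_e$ up to a power of two, so that $O(\log n)$ random bits per position suffice. We stop if the time bound is exceeded, and use Fact~\ref{fact:random} to avoid writing these bits down.
\end{proof}

\subsection{Obtaining the estimates}
Lemma~\ref{lem:sample} needs estimates of the resistances, and these come from an earlier sparsifier. We break the circle with the sequence of regularized Laplacians used by Kapralov et al.~\cite{KLMMS17}.

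\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
For a graph $F$ on $V$ and $\gamma>0$, form $F^\gamma$ by adding a new vertex joined to every vertex of $V$ by an edge of weight $\gamma$. The resistance between $u,v\in V$ in $F^\gamma$ is $b_{uv}^T(L_F+\gamma I)^{-1}b_{uv}$. Put $\gamma_j=n/2^j$, and let $R^{(j)}_e$ be the resistance of $e\in E$ in $G^{\gamma_j}$. Then
\[
R^{(j)}_e\le R_e\qquad\text{and}\qquad R^{(j+1)}_e\le2R^{(j)}_e .
\]

For $j=0,1,\ldots$ we construct a graph $H_j$ with $O(n\log n)$ edges, of weights in $[1,n]$, such that
\begin{equation}\label{eq:inv}
\tfrac12(L+\gamma_jI)\preceq L_{H_j}+\gamma_jI\preceq\tfrac32(L+\gamma_jI).
\end{equation}
Since $L\preceq nI$, we can take $H_0$ to be empty.

Given $H_j$, apply Fact~\ref{fact:SS}(b) to $H_j^{\gamma_j}$, in time $\tO(n)$. By \eqref{eq:inv}, the estimate for $e$ lies between $R^{(j)}_e/3$ and $4R^{(j)}_e$. Let $r(e)$ be six times the estimate, so that
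\begin{equation}\label{eq:r}
2R^{(j)}_e\le r(e)\le24R_e .
\end{equation}
Apply Lemma~\ref{lem:sample} with $\kappa=4C\log n$, and let $H_{j+1}$ be the sample with weights $1/p_e$. We have $r(e)\ge R^{(j+1)}_e$. So Fact~\ref{fact:SS}(a), applied to $G^{\gamma_{j+1}}$ with the edges at the new vertex all kept, gives \eqref{eq:inv} for $j+1$.

We stop at the first $j$ with $\gamma_j\le1/n^2$. Every non-zero eigenvalue of $L$ is at least $1/n^2$. Indeed, a unit eigenvector has two entries in one component that differ by at least $1/\sqrt n$, and the Cauchy--Schwarz inequality along a path between them gives the bound. As $b_e$ lies in the range of $L$, it follows that $R_e\le2R^{(j)}_e$. The estimates \eqref{eq:r} from this last $H_j$ therefore satisfy $R_e\le r(e)\le24R_e$. One more use of Lemma~\ref{lem:sample}, with $\kappa=C\eps^{-2}\log n$, gives an $\eps$-sparsifier of $G$ by Fact~\ref{fact:SS}(a).

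There are $O(\log n)$ rounds of time $\tO(n)$, followed by one of time $\tO(n/\eps^2)$.
\end{proof}

\section{The min-cut algorithm: the candidate cuts}\label{sec:setup}
We begin by constructing a $(1/25)$-sparsifier $H$ with $\tO(n)$ queries. If $H$ is disconnected, then so is $G$, with the same components, and we are done. Otherwise, let $\lambda_H>0$ be the weight of a min-cut of $H$. Everything in this section is computed from $H$, with no further queries.

Fix a vertex $t$. A \emph{side} is a non-empty subset of $V\setminus\{t\}$, so each cut has exactly one side. A side $S$ is a \emph{candidate} if $c_H(S)\le1.1\lambda_H$, and \emph{small} if $c_H(S)\le1.25\lambda_H$. Put $\Lambda=\lceil2\lambda_H\rceil=O(\lambda)$.

\begin{observation}\label{obs:cand}
The side of every min-cut of $G$ is a candidate. If $S$ is a candidate and $S'$ is a side with $c(S')\le c(S)$, then $S'$ is small. Every small side $S$ has $c(S)\le\Lambda$.
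\end{observation}
\begin{proof}
We have $\frac{24}{25}c\le c_H\le\frac{26}{25}c$. So $c(S')\le c(S)$ implies $c_H(S')\le1.1\,c_H(S)$. For the first claim, take $S$ to be the side of a min-cut of $H$. The second follows from $1.1^2<1.25$, and the third from $1.25\cdot\frac{25}{24}<2$.
\end{proof}

The structure we need comes from a classical inequality for three cuts. Say that each of three sets has a \emph{private} vertex if each contains a vertex lying in neither of the other two.

\begin{lemma}\label{lem:three}
Three small sides with a common vertex cannot each have a private vertex.
\end{lemma}
\begin{proof}
For any sets $X,Y,Z$,
\begin{multline*}
c_H(X\cap Y\cap Z)+c_H(X\setminus(Y\cup Z))+c_H(Y\setminus(X\cup Z))+c_H(Z\setminus(X\cup Y))\\
\le c_H(X)+c_H(Y)+c_H(Z).
\end{multline*}
To see this, describe each vertex by three membership bits. The four sets on the left correspond to the four patterns of odd weight. An edge counted once on the left has ends with different patterns, so it is counted at least once on the right. An edge counted twice joins two distinct odd patterns, which differ in two bits, so it is counted twice on the right.

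For a counterexample to the lemma, the four sets on the left would all be sides. This would give $4\lambda_H\le3.75\lambda_H$.
\end{proof}

\subsection{Regions}
We localize the candidates with random terminals, in the spirit of the isolating cuts of Li and Panigrahi \cite{LP20}. Given $T\subseteq V$ and $s\in T$, let $\mathcal C_{T,s}$ be the family of candidates $S$ with $S\cap T=\{s\}$. If this family is non-empty, we call its union $U_{T,s}$ a \emph{region}.

\begin{lemma}\label{lem:regions}
For each $T$, the regions $U_{T,s}$ have total volume at most $4m$.
\end{lemma}
\begin{proof}
A vertex in three of these regions would be common to three candidates, each having its own terminal as a private vertex. By Lemma~\ref{lem:three}, each vertex therefore lies in at most two regions.
\end{proof}

For each $j=1,\ldots,\lceil\log_2n\rceil$, we draw $\Theta(\log n)$ sets $T$, including each vertex independently with probability $p=2^{-j}$. Let $S^*$ be the side of a fixed min-cut of $G$. For some $j$ we have $1/2\le p|S^*|<1$, and then
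\[
\Pr\big[|S^*\cap T|=1\big]=p|S^*|(1-p)^{|S^*|-1}\ge1/8 .
\]
So with high probability $S^*$ belongs to one of our families $\mathcal C_{T,s}$. All our regions together have volume $O(m\log^2n)$.

\subsection{Two chains suffice}
\begin{lemma}\label{lem:grid}
For each region $U_{T,s}$, the vertices other than $s$ can be split into two sequences $a_1,\ldots,a_p$ and $b_1,\ldots,b_q$ such that every member of $\mathcal C_{T,s}$ has the form
\[
S(i,j)=\{s\}\cup\{a_1,\ldots,a_i\}\cup\{b_1,\ldots,b_j\},\qquad0\le i\le p,\quad0\le j\le q .
\]
\end{lemma}
\begin{proof}
On $U_{T,s}\setminus\{s\}$, write $u\preceq v$ if every member of $\mathcal C_{T,s}$ that contains $v$ also contains $u$. We claim that no three vertices $u,v,w$ are pairwise incomparable.

Otherwise there are members $X$ and $Y$, both containing $u$, with $v\notin X$ and $w\notin Y$. Their union is a side, since it avoids $t$. By submodularity,
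\[
c_H(X\cap Y)\le c_H(X)+c_H(Y)-c_H(X\cup Y)\le1.2\lambda_H .
\]
So $X\cap Y$ is a small side that contains $s$ and $u$, but neither $v$ nor $w$. The same construction for $v$ and for $w$ gives three sides that contradict Lemma~\ref{lem:three}.

Order vertices that are equivalent under $\preceq$ by their numbers. We obtain a partial order with no antichain of size three, and by Dilworth's theorem it is the union of two disjoint chains. List each chain in increasing order. Every member of $\mathcal C_{T,s}$ is closed downwards, so it meets each chain in a prefix.
\end{proof}

We call the sets $S(i,j)$ the \emph{grid} of the region, with rows $i$ and columns $j$. All of them are sides, though they need not be small. Write $c(i,j)=c(S(i,j))$. Submodularity in $G$ gives
\begin{equation}\label{eq:monge}
c(i,j)+c(i',j')\le c(i,j')+c(i',j)\qquad\text{for }i\le i'\text{ and }j\le j'.
\end{equation}
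Inequalities of this Monge type have been used for cuts that cross a spanning tree twice \cite{MN20,GMW21}. Here we use \eqref{eq:monge} to make subproblems depend on disjoint arrays.

\section{Searching the candidates}\label{sec:exact}
The degrees, the sparsifier $H$ and the grids are now fixed. The input ranges over the adjacency arrays of simple graphs that have these degrees and have $H$ as a $(1/25)$-sparsifier. A set $S_0$ is \emph{known} if the inputs have been further restricted to those with a given edge set $\partial S_0$. The empty set is always known.

\subsection{Moving from a known cut}
\begin{lemma}\label{lem:move}
Suppose that $S_0$ is known, and that $S$ is a small side that differs from $S_0$ only inside $U$. Then $\partial S$ can be found with $\tO(\sqrt{\Lambda\,\vol(U)})$ queries.
\end{lemma}
\begin{proof}
An edge with no end in $U$ belongs to $\partial S$ if and only if it belongs to $\partial S_0$. The remaining edges of $\partial S$ appear among the $\vol(U)$ positions of $U$. They occupy at most $2\Lambda$ of these by Observation~\ref{obs:cand}, so Fact~\ref{fact:list} lists them within the bound.
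\end{proof}

\subsection{Searching a chain}
\begin{lemma}\label{lem:chain}
Suppose that $S_0$ is known, and that $S_1\subsetneq\cdots\subsetneq S_q$ are small sides that differ from $S_0$ only inside $U$. With $\tO(\sqrt{\Lambda\,\vol(U)})$ queries we can find the first $i\ge1$ minimizing $c(S_i)$, together with $\partial S_i$.
\end{lemma}
\begin{proof}
Given an integer $k$, we first decide whether $c(S_i)\le k$ for some $i\ge1$. We build a search tree whose root has volume $\vol(U)$. The root finds $\partial S_h$ for $h=\lceil q/2\rceil$ by Lemma~\ref{lem:move}, and accepts if $c(S_h)\le k$. Otherwise it has up to two children, constructed in the same way with $S_h$ as the known set:
\begin{itemize}
\item one for $S_1,\ldots,S_{h-1}$, with $U'=S_h\setminus S_1$ in place of $U$;
\item one for $S_{h+1},\ldots,S_q$, with $U''=S_q\setminus S_h$ in place of $U$.
\end{itemize}
A child with an empty chain is omitted. The sets $U'$ and $U''$ are disjoint. They lie in $U$, because $S_1$ and $S_q$ agree outside $U$. So the volumes of the children add up to at most $\vol(U)$. The tree has $O(\log n)$ levels, and Theorem~\ref{thm:tree} with $\beta=\tO(\sqrt\Lambda)$ decides the question within the stated bound.

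Binary search over $k\le\Lambda$ gives the minimum value. Binary search over prefixes of the chain then gives the first index attaining it. This takes $O(\log n)$ decisions, and we repeat each $O(\log n)$ times to make errors unlikely. Lemma~\ref{lem:move} supplies the edges.
\end{proof}

\subsection{Searching a grid}
We now define a deterministic recursive procedure $\textsc{Grid}(I,J,S_0,U)$. Here $I$ is a set of rows and $J$ is an interval of columns in one grid. The set $S_0$ is known, and each $S(i,j)$ with $(i,j)\in I\times J$ differs from it only inside $U$. The \emph{volume} of the call is $\vol(U)$.

\begin{quote}
$\textsc{Grid}(I,J,S_0,U)$
\begin{enumerate}
\item Remove from $I$ every row that has no candidate in the columns $J$. Stop if no rows remain.
\item Let $i$ be the median of $I$. Among the $j\in J$ for which $S(i,j)$ is small, find the first one, $j^*$, that minimizes $c(i,j)$. Find the edges of the cut $S=S(i,j^*)$. We say that the call \emph{visits} $S$.
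\item Let $S^-=S(\min I,\min J)$ and $S^+=S(\max I,\max J)$. Make the two calls
\begin{align*}
&\textsc{Grid}\big(\{i'\in I:i'<i\},\ \{j\in J:j\le j^*\},\ S,\ S\setminus S^-\big),\\
&\textsc{Grid}\big(\{i'\in I:i'>i\},\ \{j\in J:j\ge j^*\},\ S,\ S^+\setminus S\big).
\end{align*}
\end{enumerate}
\end{quote}

Only Step 2 makes queries. The sides in a row form a chain, so by Lemma~\ref{lem:chain} this step costs $\tO(\sqrt{\Lambda\,\vol(U)})$. The sides in the first recursive call lie between $S^-$ and $S$, and those in the second lie between $S$ and $S^+$. Both calls are therefore valid. Their last arguments are disjoint subsets of $S^+\setminus S^-\subseteq U$, so their volumes add up to at most $\vol(U)$. The number of rows is at least halved, so the recursion has $O(\log n)$ levels.

\begin{lemma}\label{lem:visit}
If $c(i',j')=\lambda$ for some $(i',j')\in I\times J$, then $\textsc{Grid}(I,J,S_0,U)$ or one of its descendants visits the side of a min-cut.
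\end{lemma}
\begin{proof}
We use induction on $|I|$. By Observation~\ref{obs:cand}, the side $S(i',j')$ is a candidate, so row $i'$ survives Step~1. Row $i$ contains a candidate in the columns $J$, and any side with at most as many cut edges is small. Thus
\begin{equation}\label{eq:row}
c(i,j^*)\le c(i,j)\qquad\text{for all }j\in J,
\end{equation}
whether or not $S(i,j)$ is small. If $i'=i$, the visited side is a min-cut.

Suppose that $i'<i$. If $j'\le j^*$, then $(i',j')$ belongs to the first recursive call. Otherwise \eqref{eq:monge} gives
\[
c(i',j^*)+c(i,j')\le c(i',j')+c(i,j^*).
\]
Together with \eqref{eq:row}, this yields $c(i',j^*)\le\lambda$. So $(i',j^*)$ is a min-cut, and it belongs to the first call.

Suppose that $i'>i$. If $j'\ge j^*$, then $(i',j')$ belongs to the second call. Otherwise \eqref{eq:monge} gives the same displayed inequality, and $(i',j^*)$ is a min-cut in the second call. In each case the induction hypothesis applies.
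\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}
For each region $U$, consider the call of \textsc{Grid} on all rows and columns of its grid, with known set $\emptyset$ and last argument $U$. With high probability, the min-cut side $S^*$ lies in one of these grids, by Lemma~\ref{lem:grid} and our choice of terminals. By Lemma~\ref{lem:visit}, a visited side with the fewest cut edges is then a min-cut.

We do not carry out all the calls, but search among them. Let $k$ be an integer and $\mathcal X$ a family of sides. Form a search tree whose root makes no queries and has the above calls as its children. Each further node is a call of \textsc{Grid}, and its function is the outcome of Step~2. It accepts if the side $S$ that it visits satisfies $S\in\mathcal X$ and $c(S)\le k$. Otherwise its children are the calls of Step~3.

The root can be given volume $O(m\log^2n)$ by Lemma~\ref{lem:regions}. The tree has $O(\log n)$ levels, and $\beta=\tO(\sqrt\Lambda)$. By Theorem~\ref{thm:tree}, with $\tO(\sqrt{m\Lambda})$ queries we can decide whether some visited side in $\mathcal X$ has at most $k$ cut edges.

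Start with $\mathcal X$ consisting of all sides in all grids, of which there are polynomially many. Binary search over $k\le\Lambda$ finds $\lambda$. With $k=\lambda$, repeatedly halving $\mathcal X$ finds the side of a min-cut. We amplify each of these $O(\log n)$ decisions by repetition. Finally, Lemma~\ref{lem:move} with $S_0=\emptyset$ and $U=V$ lists the cut edges. Since $\Lambda=O(\lambda)$, the total number of queries, including the sparsifier, is $\tO(n+\sqrt{m\lambda})$. \qed

\subsection{Log-factors and running time}
We have made no attempt to save logarithmic factors. Theorem~\ref{thm:sparse} bounds the running time, but Theorem~\ref{thm:upper} bounds only the number of queries. Its proof does not account for the time needed to build the grids, or for the gates used by the algorithm of Theorem~\ref{thm:tree}. We leave open whether an exact min-cut can also be found in \emph{time} $\tO(n+\sqrt{m\lambda})$.

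\section{Lower bounds and weighted graphs}\label{sec:lower}
We hide a bit string in the arrays by switching pairs of edges, as was done for classical lower bounds in \cite{ER18,BGMP21} and for quantum connectivity in \cite{DHHM06}. We need two known bounds for a string $x$ of $M$ bits, with $|x|$ ones.
\begin{itemize}
\item Computing the parity of $|x|$ takes $\Omega(M)$ quantum queries \cite{BBCMW01}.
\item For $1\le j\le M/2$, distinguishing $|x|=j-1$ from $|x|=j$ takes $\Omega(\sqrt{jM})$ quantum queries \cite{NW99}.
\end{itemize}

Let $B$ be a simple graph on $h=\lfloor n/2\rfloor$ vertices, with a bit $x_e$ on each edge. Its \emph{lift} has two \emph{sheets} of vertices, $(v,0)$ and $(v,1)$ for $v\in V(B)$. Each edge $e=uv$ gives the two edges from $(u,a)$ to $(v,a\oplus x_e)$, for $a\in\{0,1\}$. The lift is simple, and its degrees do not depend on $x$. We order each array as in $B$. Then a query to the lift can be simulated with $O(1)$ queries to $x$.

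\begin{proof}[Proof of Theorem~\ref{thm:lower}]
For the bound $\Omega(n)$, let $B$ be a cycle. Fix the bit of one edge to $0$, and delete one of the two lifts of that edge. If $n$ is odd, attach a pendant vertex. The result has $n-1$ edges. It is a tree if $|x|$ is odd, and is disconnected otherwise. So $\lambda\le1$, and $\lambda$ reveals the parity of $h-1$ bits.

If $m<8n$ or $k<2$, then $\sqrt{mk}=O(n)$ and we are done. Otherwise put $r=\lfloor m/(8n)\rfloor$, so that $r\ge m/(16n)\ge k/32$ and $2r<h/2$. Place the vertices of $B$ on a cycle, and join those at distance at most $2r$. Call an edge \emph{short} if that distance is at most $r$, and fix its bit to $0$. The other $M=rh=\Omega(m)$ bits are free. If $n$ is odd, add a vertex to sheet $0$ with $2r$ short edges into that sheet. The graph has at most $4rh+2r\le m$ edges.

The short edges of each sheet contain the $r$th power of a cycle, and they make the sheet $2r$-edge-connected. So every cut that splits a sheet has at least $2r$ edges. The only other cut separates the two sheets, and it has $2|x|$ edges. Hence $\lambda=2|x|$ whenever $|x|\le r$.

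Take $j=\min\{\lfloor k/2\rfloor,r\}=\Omega(k)$. Inputs with $|x|\in\{j-1,j\}$ have $\lambda\le k$, and $\lambda$ tells the two cases apart. This requires $\Omega(\sqrt{jM})=\Omega(\sqrt{mk})$ queries.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
For the upper bound, we construct $H$ with $\tO(\sqrt{mn})$ queries using \cite{AdW22}. Sections~\ref{sec:setup} and~\ref{sec:exact} then apply with $c(S)$ read as the weight of the cut, while volumes still count positions. They use only that cut weights are polynomially bounded integers, and that a cut of weight at most $\Lambda$ has at most $\Lambda$ edges. The search costs $\tO(\sqrt{m\lambda})$, where the minimum cut weight satisfies $\lambda\le2\tau m/n$.

For the lower bound, if $m<8n$ then $m\sqrt{\tau/n}=O(n)$, and the bound $\Omega(n)$ above suffices. Otherwise use the second construction above, with weight $\tau$ on the short edges and weight $1$ on the others. Now the minimum cut weight is $2|x|$ whenever $|x|\le\tau r$. Take $j=\min\{\tau r,\lfloor M/2\rfloor\}$, which is $\Omega(\tau r)$ because $\tau\le n$. We get $\Omega(\sqrt{\tau rM})=\Omega(m\sqrt{\tau/n})$.
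\end{proof}

\section{Search trees: the proof}\label{sec:proofs}
It remains to prove Theorem~\ref{thm:tree}. Let $f$ be a function on a set of strings over a finite alphabet. A \emph{solution} for $f$ consists of real vectors $u_{x,i}$ and $v_{x,i}$, one pair for each input $x$ and coordinate $i$, such that for all inputs $x,x'$,
\[
\sum_{i:\,x_i\ne x'_i}\langle u_{x,i},v_{x',i}\rangle=[f(x)\ne f(x')] .
\]
Here $[\cdot]$ is $1$ if the condition holds and $0$ otherwise. The \emph{cost} of the solution is
\[
\max_x\ \max\Big\{\sum_i\|u_{x,i}\|^2,\ \sum_i\|v_{x,i}\|^2\Big\}.
\]
Let $A(f)$ be the least cost of a solution. Lee, Mittal, Reichardt, \v Spalek and Szegedy \cite{LMRSS11} proved that $Q(f)=\Theta(A(f))$, with absolute constants, for all partial functions with finite input and output alphabets.

The next two rules are essentially those of \cite{CKKSW22}. We include their proofs because we need the subproblems to have restricted domains.

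\begin{lemma}\label{lem:or}
If $f$ is the OR of Boolean functions $f_1,\ldots,f_q$ on a common domain, then $A(f)\le\sqrt{\sum_\ell A(f_\ell)^2}$.
\end{lemma}
\begin{proof}
Constant functions can be dropped or make $f$ constant, so assume that $a_\ell=A(f_\ell)>0$ for all $\ell$. Let $u^\ell,v^\ell$ be optimal solutions, placed in mutually orthogonal spaces, and put $a=\sqrt{\sum_\ell a_\ell^2}$. For each $x$ with $f(x)=1$, choose $\ell$ with $f_\ell(x)=1$, and set $w_{x,i}=\sqrt{a/a_\ell}\;u^\ell_{x,i}$. For each $x$ with $f(x)=0$, set $w_{x,i}=\sum_\ell\sqrt{a_\ell/a}\;v^\ell_{x,i}$. In both cases $\sum_i\|w_{x,i}\|^2\le a$. Moreover, if $f(x)=1$ and $f(x')=0$, then
\[
\sum_{i:\,x_i\ne x'_i}\langle w_{x,i},w_{x',i}\rangle=1 .
\]
With orthonormal vectors $e_0,e_1$, the vectors $u_{x,i}=e_{f(x)}\otimes w_{x,i}$ and $v_{x,i}=e_{1-f(x)}\otimes w_{x,i}$ form a solution of cost at most $a$.
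\end{proof}

\begin{lemma}\label{lem:switch}
Let $g$ be a function and $f$ a Boolean function on the same domain. Let $f_y$ be the restriction of $f$ to $g^{-1}(y)$. Then $A(f)\le A(g)+\max_yA(f_y)$.
\end{lemma}
\begin{proof}
Take optimal solutions $\hat u,\hat v$ for $g$ and $u^y,v^y$ for each $f_y$. With orthonormal vectors $e_y$, and with $y=g(x)$, set
\begin{align*}
u_{x,i}&=(e_y\otimes u^y_{x,i})\oplus(e_{f(x)}\otimes\hat u_{x,i}),\\
v_{x,i}&=(e_y\otimes v^y_{x,i})\oplus(e_{1-f(x)}\otimes\hat v_{x,i}).
\end{align*}
For inputs $x,x'$, the first components contribute $[g(x)=g(x')]\,[f(x)\ne f(x')]$ to the required sum. The second components contribute $[g(x)\ne g(x')]\,[f(x)\ne f(x')]$. So this is a solution, and its cost is as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Let $K$ be a constant with $A(g)\le K\,Q(g)$ for all $g$. Let $f_z$ be the Boolean function on $\cD_z$ that indicates acceptance at $z$, and let $h_z$ be the number of levels in the subtree of $z$. We show by induction that
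\[
A(f_z)\le K\beta h_z\sqrt{V_z}.
\]
On each set $g_z^{-1}(y)$, the function $f_z$ is either constant or the OR of the functions $f_{z'}$ for the listed children $z'$. By Lemma~\ref{lem:or} and induction, this restriction has a solution of cost at most
\[
K\beta(h_z-1)\sqrt{\textstyle\sum_{z'}V_{z'}}\le K\beta(h_z-1)\sqrt{V_z}.
\]
Lemma~\ref{lem:switch} adds $A(g_z)\le K\beta\sqrt{V_z}$, which completes the induction. We convert back to a quantum algorithm only once, at the root, where $Q(f_z)=O(A(f_z))=O(h\beta\sqrt{V_0})$.
\end{proof}

\end{document}
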